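\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{mainrep}{Theorem \ref{thm:main}}
\newtheorem*{necrep}{Theorem \ref{thm:nec}}
\newtheorem*{sufrep}{Theorem \ref{thm:suf}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bdry}{\partial}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
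\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lnk}{\operatorname{lk}}
\newcommand{\Bl}{\operatorname{Bl}}

\begin{document}
\title[Genus one knots and 2-solvability]{Generic genus one 1.5-solvable knots are 2-solvable.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis, Martin, Otto and Park proved that a $0.5$-solvable knot of genus one is $1$-solvable. We prove the corresponding statement one level higher, apart from an explicit family of cyclotomic exceptions. In particular, a $1.5$-solvable genus one knot is $2$-solvable if the Alexander polynomials of its derivatives do not vanish at a root of unity. For these knots both properties are equivalent to one equation in the Witt group of a rational function field. We also disprove the criterion for $1.5$-solvability conjectured by Cochran and Davis.
\end{abstract}

\maketitle

\section{Introduction}

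Cochran, Orr and Teichner \cite{COT} filtered the knot concordance group by subgroups
$$
\dots\le\F_2\le\F_{1.5}\le\F_1\le\F_{0.5}\le\F_0,
$$
in which $\F_{0.5}$ is the subgroup of algebraically slice knots. The definition is given in subsection~\ref{sect:filtration}. Davis, Martin, Otto and Park \cite{DMOP} proved that a genus one knot in $\F_{0.5}$ always lies in $\F_1$. We ask how much deeper such a knot can lie. Outside an explicit exceptional family we determine exactly when their conclusion can be improved. Whenever it can be improved at all, it can be improved by a full step.

Let $K$ be an algebraically slice knot with a genus one Seifert surface $F$. Then
$$
\Delta_K(t)\doteq(mt-(m+1))((m+1)t-m)
$$
for some $m\ge0$. If $m=0$ then $K$ is topologically slice and lies in every $\F_n$, so \emph{we assume throughout that $m\ge1$}. Up to orientation, $F$ carries exactly two nonseparating simple closed curves of self-linking zero. They are the \textbf{derivatives} of $K$ on $F$.

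Let $\W$ be the Witt group of nonsingular hermitian forms over $\Q(w)$, where $\overline w=w^{-1}$. A knot $J$ with Seifert matrix $A$ has a class $[J]\in\W$, represented by $(1-w)A+(1-w^{-1})A^T$. The substitution $w\mapsto w^n$ defines an endomorphism $\kappa_n$ of $\W$, and $\kappa_n[J]$ is the class of the $(n,1)$-cable of $J$. Our criterion is the following condition on a derivative $J$:
\begin{equation}\tag{$*$}\label{star}
\kappa_c[J]=\kappa_mT-\kappa_{m+1}T\qquad\text{for some $c\ge1$ and some $T\in\W$.}
\end{equation}

Call an integer $n\ge1$ \textbf{exceptional} if its largest divisor coprime to $m(m+1)$ is a prime power greater than $1$. Call $J$ \textbf{generic} if $\Delta_J$ does not vanish at any root of unity of exceptional order.

\begin{mainrep}
Let $K$ be an algebraically slice knot with a genus one Seifert surface on which both derivatives are generic. The following are equivalent.
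\begin{enumerate}
\item $K$ is $1.5$-solvable.
\item $K$ is $2$-solvable.
\item One of the two derivatives satisfies \eqref{star}.
\end{enumerate}
\end{mainrep}

One direction needs no genericity, and the other needs it only for the derivative in question.

\begin{necrep}
If $K$ is $1.5$-solvable, then on any genus one Seifert surface for $K$ some derivative satisfies \eqref{star}.
\end{necrep}

\begin{sufrep}
Let $J$ be a derivative of $K$ satisfying \eqref{star}. Suppose either that $J$ is generic, or that $c$ divides a power of $m(m+1)$ and $T$ is the class of a knot. Then $K$ has a $2$-solution in whose Alexander module $J$ vanishes.
\end{sufrep}

We do not know whether the genericity hypothesis can be removed from Theorem~\ref{thm:main}. It is used once, in Lemma~\ref{lem:horizontal}.

The closest earlier work is by Cochran and Davis \cite{CD}. They proved that $K$ is $1.5$-solvable if a derivative $J$ is algebraically concordant to $K'_{(m,1)}\#-K'_{(m+1,1)}$ for some knot $K'$ \cite[Theorem 1.6]{CD}. In the other direction they proved that $1.5$-solvability implies a version of \eqref{star} for signature functions, with a real valued function in place of $T$ \cite[Theorem 1.7]{CD}. This recovers the signature conditions of Cooper, for which see \cite{GL}. Theorem~\ref{thm:suf} weakens the hypothesis of their first result and raises its conclusion from $1.5$ to $2$. Theorem~\ref{thm:nec} lifts their second result from signatures to the Witt group.

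Several of our tools come from earlier papers. The cobordism from a knot to its derivative is due to Cochran, Harvey and Leidy \cite{CHL}. Cutting a null-bordism open is the idea of \cite{CD}. The pieces $Y_j\times[-1,1]$ in Section~\ref{sect:construction} are a variant of the modification along an annulus used in \cite{CD,DMOP}. The fundamental class in the third homology of a metabelian group was used as an obstruction by Park and Powell \cite{PP}.

\subsection{Applications}

The first application covers derivatives that are not even $0$-solvable.

\begin{corollary}\label{cor:eight}
If a derivative of a genus one knot $K$ has an algebraically slice $(2,1)$-cable, then $K$ is $2$-solvable. This holds in particular if the derivative is the figure-eight knot.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:suf} with $c=2$ and $T=0$. The $(2,1)$-cable of the figure-eight knot has Alexander polynomial $(w^2-w-1)(w^2+w-1)$. This has no self-conjugate irreducible factor, so the cable is algebraically slice.
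\end{proof}

Cochran and Davis conjectured that their sufficient condition is necessary. That is, if $J$ vanishes in the rational Alexander module of a $1.5$-solution for $K$, then $J$ should be algebraically concordant to some $K'_{(m,1)}\#-K'_{(m+1,1)}$ \cite[Conjecture 1.5]{CD}.

\begin{corollary}
The conjecture of Cochran and Davis is false.
\end{corollary}
\begin{proof}
Take $m=2$ and tie one band of $F$ so that a derivative $J$ is the figure-eight knot. As in Corollary~\ref{cor:eight}, $J$ vanishes in the Alexander module of a $2$-solution. The conjecture would give a factorization
$$
\Delta_J(w)\,\Delta_{K'}(w^2)\,\Delta_{K'}(w^3)\doteq f(w)f(w^{-1}).
$$
Let $\alpha=(3+\sqrt5)/2$ and $\omega=e^{2\pi i/3}$. Each of the four numbers $\pm\alpha,\pm\omega\alpha$ is Galois conjugate to its inverse, so it has even multiplicity as a root of the right side. The sum of the four multiplicities is even for $\Delta_{K'}(w^2)$ and for $\Delta_{K'}(w^3)$, but it is $1$ for $\Delta_J$. This is a contradiction.
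\end{proof}

\subsection{The solvable filtration.}\label{sect:filtration}

We write $M(K)$ for the $0$-surgery on $K$, and $\pi^{(n)}$ for the derived series of a group $\pi$. All manifolds are smooth, compact and oriented.

\begin{definition}
An \textbf{$n$-solution} for $K$ is a $4$-manifold $W$ with boundary $M(K)$ such that $H_1(M(K))\to H_1(W)$ is an isomorphism and $H_2(W)$ has a basis of embedded surfaces $L_i,D_i$ with the following properties. Their normal bundles are trivial, they are disjoint except that $L_i$ meets $D_i$ transversely once, and their fundamental groups map into $\pi_1(W)^{(n)}$. It is an \textbf{$n.5$-solution} if each $\pi_1(L_i)$ maps into $\pi_1(W)^{(n+1)}$. A knot is \textbf{$h$-solvable}, and lies in $\F_h$, if it has an $h$-solution.
\end{definition}

We will find surfaces by the following standard argument.

\begin{lemma}\label{lem:surfaces}
Let $W$ be a $4$-manifold and let $\pi_1(W)$ map onto a torsion-free group $G$. Suppose that finitely many classes in $H_2(W;\Z G)$ have zero, or standard hyperbolic, intersection matrix. Then they are represented by connected embedded surfaces which lift to the $G$-cover, have trivial normal bundles, and realize this matrix geometrically.
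\end{lemma}
\begin{proof}
Represent the classes by connected surfaces in the cover whose projections are generically immersed. The normal Euler numbers are even, so we may make them zero by adding kinks. Since $G$ has no $2$-torsion, the unwanted double points then occur in pairs with the same group element and opposite signs. Remove each pair by adding a tube. The new surfaces still lift.
\end{proof}

\section{Derivatives and Witt classes}\label{sect:prelim}

Let $J$ be a derivative on $F$ and let $\alpha\subseteq F$ be a curve meeting $J$ once. Label its two pushoffs and choose orientations so that $\lnk(\alpha^-,J)=m$ and $\lnk(\alpha^+,J)=m+1$. Attach a $0$-framed $2$-handle to $M(K)\times[0,1]$ along $J$. This surgers the capped Seifert surface to a sphere, along which we attach a $3$-handle. The result is a spin cobordism $E$ between $M(K)$ and $M(J)$, of signature and Euler characteristic zero \cite[Section 8]{CHL}.

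Seen from $M(J)$, the cobordism consists of a $1$-handle and a $2$-handle. The group $\pi_1(E)$ is obtained from $\pi_1(M(J))$ by adding a meridian $t$ of $K$ and the relation
$$
t\alpha^-t^{-1}=\alpha^+.
$$
Thus $H_1(E;\Z[t^{\pm1}])$, which is the Alexander module of $K$ modulo $J$, is
$$
B=\Z\left[\tfrac1{m(m+1)}\right],\qquad\text{with $t$ acting by }\lambda=\tfrac{m+1}m.
$$
The meridian $x$ of $J$ is $1\in B$. We put $G=B\rtimes\Z=\pi_1(E)/\pi_1(E)^{(2)}$.

The variable $w$ will play the role of a root of $x$. Put
$$
\Lambda=\Z[w^{\pm1}],\qquad S=\{s\in\Lambda:s(1)=\pm1\},\qquad\OO=S^{-1}\Lambda,\qquad Q=\OO/\Lambda.
$$
The element $w-1$ acts bijectively on any $S$-torsion module, and $Q$ is $\Z$-torsion-free. The rings $\Lambda$ and $\OO$ are regular of dimension two. Over either ring, finitely generated reflexive modules are free.

Let $\pi\in\Lambda$ be a self-conjugate prime other than $w\pm1$; it may be a prime number. Normalize it so that $\overline\pi=\pi$. The \textbf{residue} $\bdry_\pi$ maps $\W$ to the hermitian Witt group of the fraction field of $\Lambda/\pi$. For a symmetric $u$ prime to $\pi$ it sends $\langle u\rangle$ to $0$ and $\langle\pi u\rangle$ to $\langle u\rangle$. We use the following standard facts; see \cite{Lith,Ran73,Ran81,Sch}.

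\begin{enumerate}
\item[(W1)] $M(J)$ bounds, over $\Z$, a $4$-manifold $V_J$ of signature zero whose $\Q(w)$-intersection form represents $[J]$. The residues of $[J]$ vanish except at factors of $\Delta_J$.
\item[(W2)] The residues at nonconstant primes form an exact sequence
$$
0\to W(\Q)\to\W\xrightarrow{\ \bdry\ }\mathcal L\to0,
$$
where $\mathcal L$ is the Witt group of linking forms over $\Q[w^{\pm1}]$. It is a direct sum over these primes. The sequence is split by specialization at $w=1$, and all of these maps commute with $\kappa_n$, which is the identity on $W(\Q)$. Up to sign, $\bdry$ sends the intersection form of a $4$-manifold with $\Q(w)$-acyclic boundary to the rational Blanchfield form of that boundary.
\item[(W3)] Let $k$ be a field of characteristic zero with involution, and let $\overline z=z^{-1}$. Then $W(k)\to W(k(z))$ is injective. Its image consists of the classes whose boundary vanishes at every prime of $k[z^{\pm1}]$.
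\item[(W4)] Signatures map $\W$ to the group of conjugation invariant, integer valued step functions on the unit circle with jumps at algebraic points, taken modulo finite sets. The kernel and cokernel are $2$-primary torsion groups.
\end{enumerate}

\section{Proof of Theorem \ref{thm:nec}.}

The action of $t$ on the Alexander module of a $1.5$-solution need not be semisimple. The next lemma shows that Jordan blocks do not matter. Let $\A=\Q[t]/(t-\lambda)^d$ and $\A_j=\ker(t-\lambda)^j$. Let $\K_j$ be the fraction field of the group ring $\Q[\A_j]$, with its usual involution. By (W3), $W(\K_1)\subseteq\dots\subseteq W(\K_d)$, and $t$ acts on all of these groups.

\begin{lemma}\label{lem:jordan}
If $T\in W(\K_d)$ and $T-tT\in W(\K_1)$, then $T\in W(\K_1)$.
\end{lemma}
\begin{proof}
Suppose that $T\in W(\K_j)$ with $j\ge2$, and put $k=\K_{j-1}$. It suffices to show that $T\in W(k)$. Diagonalize $T$ with entries in $\Q[\A_j]$ and let $h$ be the product of the entries. The only line in $\A$ preserved by a positive power of $t$ is $\A_1$. Hence for large $i$, an edge of the Newton polytope of $h$ whose direction is not in $\A_{j-1}$ is parallel to no edge of the Newton polytope of $t^ih$. Fix such an $i$.

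We have $T-t^iT\in W(k)$. Choose $z\in\A_j\setminus\A_{j-1}$ so that the entries of $T$ and $t^iT$ lie in $k[z^{\pm1}]$ and this relation holds in $W(k(z))$. Then $h$ and $t^ih$ are coprime in $k[z^{\pm1}]$. Otherwise Gauss's lemma gives a common factor in $\Q[\A_j]$ of positive degree in $z$. Its Newton polytope has an edge whose direction is not in $\A_{j-1}$, and it is a Minkowski summand of both polytopes. This contradicts the choice of $i$.

So at each prime of $k[z^{\pm1}]$, one of $T$ and $t^iT$ has zero boundary. Their boundaries agree, so $T\in W(k)$ by (W3).
\end{proof}

\begin{theorem}\label{thm:nec}
If $K$ is $1.5$-solvable, then on any genus one Seifert surface for $K$ some derivative satisfies \eqref{star}.
\end{theorem}
\begin{proof}
Let $W$ be a $1.5$-solution. The kernel of $H_1(M(K);\Q[t^{\pm1}])\to H_1(W;\Q[t^{\pm1}])$ is self-annihilating for the Blanchfield form \cite[Theorem 4.4]{COT}. There are two such submodules, each spanned by a derivative. Let $J$ span the kernel, and put $W_J=W\cup_{M(K)}E$. In the torsion module $H_1(W_J;\Q[t^{\pm1}])$ we have $x\ne0$ and $tx=\lambda x$. Projection to a suitable cyclic summand $\A$ gives a homomorphism
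$$
\pi_1(W_J)\to\A\rtimes\Z
$$
which sends $x$ to a nonzero element of $\A_1$.

Let $\mathcal K$ be the skew field of fractions of $\Q[\A\rtimes\Z]$. The lifts of the surfaces $L_i$ span a subspace of $H_2(W;\mathcal K)$ equal to its own annihilator \cite[proof of Theorem 4.2]{COT}. Since $x$ and $\alpha^+$ have nontrivial images, the handle decomposition of $E$ shows that $H_*(E;\mathcal K)=0$. So the same statement holds in $H_2(W_J;\mathcal K)$.

The map $W_J\to S^1$ can be taken to send $M(J)$ and all the $L_i$ to one point. Let $Y$ be the preimage of another point, a regular value, and cut along $Y$. The result $W^\cut$ is a fundamental domain in the infinite cyclic cover, so it is a manifold over $\A$. Its boundary is $\pm M(J)\sqcup Y\sqcup-tY$, where $tY$ is $Y$ with its map to $\A$ composed with $t$. We choose the domain containing the lift of $M(J)$ with meridian $x$.

For a $4$-manifold $X$ over $\A$, let $\omega(X)\in W(\K_d)$ be the class of its intersection form modulo the radical. This is additive under gluing along boundary components. We claim that $\omega(W^\cut)=0$. The map $H_2(W^\cut;\K_d)\to H_2(W_J;\mathcal K)$ preserves intersection numbers. A class orthogonal to all the $L_i$ therefore maps into their span, and so has zero self-intersection. Thus the $L_i$ span an isotropic subspace whose annihilator is isotropic, which proves the claim.

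In $\Omega_3(\A)=\bigwedge^3\A$ we have $[M(J)]=0$, and hence $[Y]=t[Y]$. The only eigenvalue of $t$ on this group is $\lambda^3\ne1$. So $Y$ bounds a $4$-manifold $X$ over $\A$. Cap off $W^\cut$ with $V_J$, $X$ and $tX$, suitably oriented. The resulting closed manifold has signature zero. The group $\Omega_4(\A)=\Z\oplus\bigwedge^4\A$ is generated by $\mathbb{CP}^2$ and $4$-tori, and $\omega$ is a bordism invariant vanishing on $4$-tori. So $\omega$ vanishes on our closed manifold. With $T=\pm\omega(X)$, this says that
$$
[J](x)=T-tT\quad\text{in }W(\K_d).
$$

By Lemma~\ref{lem:jordan}, $T\in W(\K_1)$. The field $\K_1$ is the union of the fields $\Q(w)$ with $w^c=x$. For $c$ sufficiently divisible, $T$ is defined over $\Q(w^m)$ and the equation holds over $\Q(w)$. Since $t$ sends $w^m$ to $w^{m+1}$, this is \eqref{star}.
\end{proof}

\section{A filling lemma.}\label{sect:filling}

In this section we give a condition under which a $3$-manifold with a metabolic Blanchfield form bounds a $4$-manifold with a nonsingular intersection form over $\Lambda$. We must allow odd torsion in the homology of the $3$-manifold. We begin with a divisibility property of $Q$.

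\begin{lemma}\label{lem:Q}\
\begin{enumerate}
\item For the diagonal action, $w-1$ is surjective on $Q\otimes_\Z Q$ and on $Q\otimes_\Z Q\otimes_\Z Q$.
\item For all $a,n\ge1$ we have $Q=(w^a-1)Q+nQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (2) we may assume that $n=p$ is prime. Then $Q/pQ$ is the module of polar parts of rational functions over $\mathbb F_p$ at points other than $0$, $1$ and $\infty$. It is divisible by every nonzero polynomial.

For (1), put $z=(1-w)^{-1}$ and $\Omega_k=\Z[z_1,\dots,z_k]$. Let $\D_k$ be the $\Omega_k$-module of additive maps $\Omega_k\to\Z$ which vanish on some ideal $\mathfrak a$ with $\Omega_k/\mathfrak a$ finitely generated over $\Z$. Then $\D_k=\D_1^{\otimes k}$. Taking residues at infinity identifies $\D_1$ with the module of fractions with monic denominator, modulo $\Z[z]$. Up to units, elements of $S$ correspond to monic polynomials in $z$. Hence $Q=\D_1[z^{-1},(z-1)^{-1}]$. Put
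$$
u=z_1+z_2-1,\qquad\Psi=z_3u+(z_1-1)(z_2-1).
$$
Then $1-w_1w_2=u/z_1z_2$ and $1-w_1w_2w_3=\Psi/z_1z_2z_3$. In particular $\Psi$ is symmetric in the three variables. It suffices to show that $u\D_2=\D_2$ and $\Psi\D_3=\D_3$.

Given $\varphi\in\D_2$, define $\psi$ on $\Omega_2=\Z[z_1]\oplus u\Omega_2$ to be zero on the first summand, with $\psi(u\xi)=\varphi(\xi)$. Then $\psi\in\D_2$ and $u\psi=\varphi$.

Now let $\varphi\in\D_3$ vanish on $\mathfrak a$. By the Artin--Rees lemma, $\mathfrak a^N\cap(\Psi)\subseteq\Psi\mathfrak a$ for large $N$. So $\Psi\xi\mapsto\varphi(\xi)$ extends to an additive map $\Omega_3/\mathfrak a^N\to\Q$. Clearing denominators shows that a nonzero multiple of $\varphi$ lies in $\Psi\D_3$. It remains to show that $\D_3/\Psi\D_3$ is torsion-free.

Suppose that $\Psi\psi=p\varphi$ with $p$ prime. The reduction of $\psi$ modulo $p$ factors through a finite quotient ring of $\Omega_3/(\Psi)$. It is therefore a sum of maps $\overline\psi_j$, each factoring through a finite local quotient $R_j$. In the residue field of $R_j$ the three elements $z_a+z_b-1$, with $a<b$, cannot all vanish. If they did, we would have $2z_1=1$ and $\Psi=(z_1-1)^2\ne0$. By symmetry we may assume that $u$ is a unit of $R_j$. Then $u^N=1$ and $g(z_1)=0$ in $R_j$, for some $N\ge1$ and some monic $g$. So $R_j$ is a quotient of
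$$
\Omega_3/(\Psi,\,g(z_1),\,u^N-1)\cong\Z[z_1,u]/(g(z_1),\,u^N-1),
$$
which is free of finite rank over $\Z$. Hence $\overline\psi_j$ lifts to some $\psi_j\in\D_3$ with $\Psi\psi_j=0$. Now $\psi-\sum\psi_j=p\psi'$ with $\psi'\in\D_3$, and $\Psi\psi'=\varphi$.
\end{proof}

For the rest of the section, $N$ is a closed connected $3$-manifold with an epimorphism $\pi_1(N)\to\Z=\langle w\rangle$ and a chosen loop mapping to $w$. Let $A=H_1(N;\Lambda)$. We assume that $qA$ is $S$-torsion for some odd integer $q$, and that $P\subseteq A$ satisfies $P=P^\perp$ for the Blanchfield form $\Bl\colon A\times A\to\Q(w)/\Lambda$.

Choose generators $p_1,\dots,p_k$ of $P$. The map
$$
\phi=(\Bl(-,p_i))_i\colon A\to(\Q(w)/\Lambda)^k
$$
has kernel $P$. Define
$$
\V=\{v\in(\Q(w)/\Lambda)^k: sv\in\phi(A)\text{ for some }s\in S\},\qquad\Gamma=\V\rtimes\Z.
$$
The $S$-torsion submodule of $\V$ is $Q^k$, and $q\V\subseteq Q^k$. The chosen loop determines a homomorphism $\phi\colon\pi_1(N)\to A\rtimes\Z\to\Gamma$. Let $\nu$ be the automorphism $(v,n)\mapsto(-v,n)$ of $\Gamma$.

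For $v_1,v_2,v_3\in\V$, let $v_1\wedge v_2\wedge v_3\in H_3(\Gamma)$ be the class of the $3$-torus with these three loops. It is trilinear and invariant under the diagonal action of $w$. By Lemma~\ref{lem:Q}, it vanishes when all three $v_i$ lie in $Q^k$. So the subgroup $\mathcal T\le H_3(\Gamma)$ generated by these classes satisfies $q^3\mathcal T=0$. The automorphism $\nu$ acts on $\mathcal T$ by $-1$.

\begin{lemma}\label{lem:tori}
The class $\phi_*[N]$ lies in $\mathcal T$.
\end{lemma}
\begin{proof}
Since $\Omega_3(\Z)=0$, the manifold $N$ bounds a $4$-manifold $V$ with $\pi_1(V)=\Z$. The module $H=H_2(V;\Lambda)$ is free, and its intersection form gives a presentation $0\to H\to H^*\to A\to0$ of the Blanchfield form \cite[Section 3]{CP}. View $H^*$ as the dual lattice in $H\otimes\Q(w)$, and let $H'\subseteq H^*$ be the preimage of $P$. Since $P=P^\perp$, the lattice $H'$ is its own dual. Hence it is free and its form is nonsingular.

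Attach $2$-handles to $S^1\times D^3$ to obtain $V'$ with intersection form $-H'$. Its boundary has trivial Alexander module. Sum $V$ and $V'$ along interior circles generating their fundamental groups. The result $V^+$ has fundamental group $\Z$, and $H_2(V^+;\Lambda)$ is $H\oplus H'$ modulo torsion. As $h$ runs through a basis of $H$, the classes $(h,h)$ have zero intersection matrix. Represent them by disjoint surfaces $L_i$ using Lemma~\ref{lem:surfaces}, and let $V^\circ$ be their exterior.

The exact sequence of $(V^+,V^\circ)$ gives $H_1(V^\circ;\Lambda)=H^*/H'=A/P$, and the map from $A$ is the projection. So $\phi$ extends over $V^\circ$. The boundary component $\bdry V'$ has cyclic image in $\Gamma$ and contributes nothing to $H_3(\Gamma)$. Each $L_i\times S^1$ has image in the abelian group $\V$. It contributes $\sum_ja_j\wedge b_j\wedge\mu$, where $a_j,b_j$ is a symplectic basis of $H_1(L_i)$ and $\mu$ is the meridian.
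\end{proof}

\begin{proposition}\label{prop:filling}
Suppose that $N$ has a spin structure which is null-bordant over $\Z$, and that $\nu$ fixes $\phi_*[N]\in H_3(\Gamma)$. Then $N$ is the spin boundary, over $\Z$, of a connected $4$-manifold $U$ with the following properties.
\begin{enumerate}
\item The map $A\to H_1(U;\Lambda)$ has kernel $P$ and $S$-torsion cokernel.
\item $H_2(U;\Lambda)$ is the direct sum of its torsion submodule and a free module $H$ of rank $\chi(U)$, on which the intersection form is even and nonsingular.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:tori}, $\phi_*[N]$ has odd order and is negated by $\nu$. It is also fixed by $\nu$, so it is zero.

Since $\V/Q^k$ has odd exponent, $H_i(\V;\Z/2)=\bigwedge^i(Q^k/2Q^k)$. Lemma~\ref{lem:Q} and the Wang sequence give $H_2(\Gamma;\Z/2)=0$ and $H_1(\Gamma;\Z/2)=\Z/2$. The Atiyah--Hirzebruch spectral sequence then shows that
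$$
\Omega_3^\Spin(\Gamma)\to H_3(\Gamma)\oplus\Omega_3^\Spin(\Z)
$$
is injective. So $N$ bounds a connected spin manifold $U$ over $\Gamma$. The image of $\pi_1(U)$ is $\mathcal B\rtimes\Z$, where $\mathcal B$ is finitely generated and $\phi(A)\subseteq\mathcal B\subseteq\V$. Finitely many spin surgeries on circles arrange that $H_1(U;\Lambda)=\mathcal B$. This proves (1).

The coordinates of $\mathcal B\subseteq(\Q(w)/\Lambda)^k$ are classes in $H^1(U;\Q(w)/\Lambda)$ which restrict to $\Bl(-,p_i)$. Their Bocksteins are torsion classes in $H^2(U;\Lambda)\cong H_2(U,N;\Lambda)$. By the definition of the Blanchfield form, the boundaries of these classes are $\pm p_i$. The boundary of any class in $H_2(U,N;\Lambda)$ lies in $P$. Hence every such class comes from $H_2(U;\Lambda)$ modulo torsion.

Next, $\mathcal B$ embeds in $(\Lambda/g)^k$ for some $g\ne0$, and $\Lambda$ has global dimension two. Therefore $\Ext^2(\mathcal B,\Lambda)=0$. By the universal coefficient spectral sequence, $H^2(U;\Lambda)\to\Hom(H_2(U;\Lambda),\Lambda)$ is onto. So the adjoint of the intersection form is onto. Its target is reflexive, hence free, and its kernel is the torsion submodule because $N$ is $\Q(w)$-acyclic. This gives $H$. The form is even because $U$ is spin. The rank is $\chi(U)$ because $H_i(U;\Q(w))=0$ for $i\ne2$.
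\end{proof}

\section{A normal form for the Witt class.}

We now simplify the class $T$ in \eqref{star}. Adding an element of $W(\Q)$ to $T$ does not affect the equation. We may also replace $(c,T)$ by $(nc,\kappa_nT)$.

\begin{lemma}\label{lem:horizontal}
If $J$ is generic and satisfies \eqref{star}, then $c$ and $T$ can be chosen so that
\begin{equation}\label{eq:good}
\begin{gathered}
\text{$c$ divides a power of $m(m+1)$, and}\\
\text{$\bdry_\pi T=0$ for every nonconstant prime $\pi\notin S$.}
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Write $c=c_0c_1$, where $c_0$ divides a power of $m(m+1)$ and $c_1$ is coprime to $m(m+1)$. Then $c_1$ is odd. Let $r\colon\W\to\W$ be the transfer defined by $1/c_1$ times the trace from $\Q(w)$ to $\Q(w^{c_1})$. The basis $1,w,\dots,w^{c_1-1}$ is orthonormal for this trace, so $r\kappa_{c_1}$ is multiplication by $c_1$. By base change, $r$ commutes with $\kappa_n$ when $n$ is coprime to $c_1$. Hence
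$$
c_1\kappa_{c_0}[J]=(\kappa_m-\kappa_{m+1})\,rT.
$$
Let $\sigma$ be the signature function of $rT$. Then $\sigma(\omega^m)\equiv\sigma(\omega^{m+1})$ modulo $c_1$. The finite set of jumps of $\sigma$ modulo $c_1$ thus has the same preimage under maps of degrees $m$ and $m+1$, so it is empty. After adding a multiple of $\langle1\rangle$ to $rT$, we may assume that $c_1$ divides $\sigma$. By (W4), some $2^j\sigma/c_1$ is the signature function of a class $T'$, and $2^j\kappa_{c_0}[J]-(\kappa_m-\kappa_{m+1})T'$ is $2$-primary torsion. So in $\coker(\kappa_m-\kappa_{m+1})$, the class $\kappa_{c_0}[J]$ is killed both by $c_1$ and by a power of $2$. It is therefore zero, and we may take $c=c_0$.

Split $\mathcal L$ into the sum over cyclotomic primes of exceptional order and the sum over all other primes. This splitting is preserved by $\kappa_n$ whenever $n$ divides a power of $m(m+1)$. Since $J$ is generic, the exceptional component of $\bdry T$ is killed by $\kappa_m-\kappa_{m+1}$. By the splitting in (W2), it lifts to an element of $\W$ killed by $\kappa_m-\kappa_{m+1}$. Subtract this element from $T$.

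Let $\mathcal L_S\subseteq\mathcal L$ be the sum over the primes in $S$. It is preserved by every $\kappa_n$ and contains $\bdry[J]$. So $\kappa_m\bdry T=\kappa_{m+1}\bdry T$ in $\mathcal L/\mathcal L_S$. The primes that can still occur in this quotient fall into the following families.
\begin{itemize}
\item The primes that are not cyclotomic. Give such a prime the logarithmic Weil height of a root as its weight. This is positive, by Kronecker's theorem, and $\kappa_n$ divides it by $n$.
\item For each prime number $\ell$ dividing $m(m+1)$, the cyclotomic polynomials $\Phi_{\ell^a}$. Give $\Phi_{\ell^a}$ weight $\ell^{-a}$. Modulo $\mathcal L_S$, the map $\kappa_n$ divides this weight by the largest power of $\ell$ dividing $n$.
\end{itemize}
In each family, $\kappa_m$ and $\kappa_{m+1}$ divide weights by different numbers. Comparing the largest weights in the equation shows that one of them kills the component of $\bdry T$ of largest weight. So applying $\kappa_{m(m+1)}$ lowers the number of weights that occur. After finitely many applications, $\bdry T\in\mathcal L_S$.
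\end{proof}

The class $T$ may still have residues at prime numbers. These are the source of the odd torsion allowed in Section~\ref{sect:filling}.

\begin{lemma}\label{lem:normal}
Suppose that \eqref{star} and \eqref{eq:good} hold. Then they hold with $T$ represented by a hermitian matrix
$$
\theta=\theta_0\oplus\langle q_1f_1\rangle\oplus\dots\oplus\langle q_{2r}f_{2r}\rangle
$$
over $\Lambda$, where $\det\theta_0\in S$, the $q_j$ are odd squarefree integers with $q_{2i}=-q_{2i-1}$, and the $f_j$ are symmetric with $f_j(1)=1$ and $f_j\equiv1\pmod2$.
\end{lemma}
\begin{proof}
Apply $\kappa_2$. A symmetric $v\in\mathbb F_2(w)$ satisfies $v(w^2)=v\overline v$, so $\bdry_2T$ is now a multiple of $\langle1\rangle$. Remove it by subtracting a multiple of $\langle2\rangle$.

Let $p$ be the largest prime number with $\bdry_pT\ne0$, and write this residue as a sum of forms $\langle v\rangle$. Multiplying by norms, which include $2-w-w^{-1}$, we may assume that each $v$ is a Laurent polynomial with $v(1)\ne0$. Choose an odd squarefree integer $b$ with $|b|<p$ which equals $v(1)$ up to squares in $\mathbb F_p^\times$. Lift $v/v(1)$ to a symmetric $f\in\Lambda$ with $f(1)=1$ and $f\equiv1\pmod2$. Then $\bdry_p\langle pbf\rangle=\langle v\rangle$. All other residues of $\langle pbf\rangle$ are at smaller odd prime numbers or at primes in $S$. Subtract these forms and repeat.

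We are left with a class $T_0$ whose residues at all primes outside $S$ vanish. A form representing $T_0$ has a self-dual lattice at each height one prime of $\OO$. At $w\pm1$, and at primes that are not self-conjugate, this follows by rescaling a diagonal basis. At the other primes it follows from the vanishing of the residue. We can use one fixed lattice at all but finitely many primes. The intersection of the local lattices is reflexive over $\OO$, hence free, and it is self-dual. Multiplying a basis by an element of $S$ gives the matrix $\theta_0$.

Finally, for each subtracted form $\langle pbf\rangle$ include in $\theta$ both that form and the constant form $\langle-pb\rangle$. Then $\theta$ differs from $T$ by an element of $W(\Q)$.
\end{proof}

\section{Building a $2$-solution: the proof of Theorem \ref{thm:main}}\label{sect:construction}

Fix a derivative $J$, and $c$ and $\theta$ as in Lemma~\ref{lem:normal}. Choose $h\ge1$ so that $e=(m(m+1))^h/c$ is an even integer, and put $n_0=em$ and $n_1=e(m+1)$. Then
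\begin{equation}\label{eq:witt}
\kappa_{ec}[J]-\kappa_{n_0}\theta+\kappa_{n_1}\theta=0\quad\text{in }\W.
\end{equation}
We identify $w$ with $(m(m+1))^{-h}\in B$, so that $x=w^{ec}$. Let $q$ be the least common multiple of the $q_j$.

The plan is to build a cobordism from $M(J)$ to a $3$-manifold $N$ realizing the left side of \eqref{eq:witt}. We then fill in $N$ by Proposition~\ref{prop:filling}, attach $E$, and do surgery on some circles.

\subsection{Adding a root of the meridian.}

Let $Z_0$ be the $2$-complex of a deficiency one presentation of the group of $J$, with its natural map to $M(J)$. Take the wedge of copies $Z_i$ of $Z_0$ for $-h\le i\le h$. For $-h\le i<h$ add a $2$-cell identifying the copy of $\alpha^+$ in $Z_i$ with the copy of $\alpha^-$ in $Z_{i+1}$. Call the result $Z$. The relation in $\pi_1(E)$ gives a map $\rho\colon Z\to E$ which on $Z_i$ is the map on $Z_0$ conjugated by $t^i$.

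The group $H_1(Z)$ has generators $x_i$ and relations $mx_{i+1}=(m+1)x_i$. It is infinite cyclic, and $\rho$ identifies it with $\langle w\rangle\le B$. The copies $Z_i$ with $i<h$ generate $\langle w^m\rangle$. Choose a loop $y_0$ in these copies representing $w^{n_0}$, and let $y_1$ be the same word with all indices raised by one. Then $y_1$ represents $w^{n_1}$, and
\begin{equation}\label{eq:shift}
t\,\rho(y_0)\,t^{-1}=\rho(y_1).
\end{equation}

Attach $1$- and $2$-handles to $M(J)\times[0,1]$ according to the cells of $Z$ outside $Z_0$. There are equally many of each. Choose the framings so that the spin structure which $E$ induces on $M(J)$ extends. This gives a cobordism $X$ from $M(J)$ to a $3$-manifold $N_0$, with $H_1(X)=\langle w\rangle$.

The attaching circles of the $2$-handles form part of a basis for the first homology of the preceding level. Hence $H_1(N_0)=\Z$, and $H_1(N_0;\Lambda)$ is $S$-torsion. Since $H_*(X,M(J);\Q)=0$, the manifold $X$ is $\Q(w)$-acyclic.

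\subsection{Inserting the form $\theta$.}

Let $y=S^1\times\{\mathrm{pt}\}\subseteq S^1\times S^2$. Let $Y_0$ be the result of surgery on a framed link of null-homotopic circles, disjoint from $y$, whose equivariant linking matrix is $\theta_0$. For $j\ge1$, let $Y_j$ be obtained in the same way from a knot with equivariant self-linking $q_jf_j$.

We choose these knots symmetrically. Let $\iota$ be the rotation by $\pi$ of the $S^2$ factor whose fixed circles are $y$ and a second circle $y'$. Start with a small invariant unknot meeting $y'$ twice, so that $\iota$ reverses it. A clasp which runs $i$ times around the $S^1$ direction, together with its image under $\iota$, changes the self-linking by $\pm2(w^i+w^{-i})$. Since $f_j\equiv1\pmod2$, such pairs of clasps and a choice of framing realize $q_jf_j$. The involution extends over the surgery solid torus. Thus, for $j\ge1$:
\begin{equation}\label{eq:involution}
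\begin{gathered}
\text{$Y_j$ has an orientation preserving involution which fixes $y$ pointwise}\\
\text{and acts by $-1$ on the Alexander module.}
\end{gathered}
\end{equation}

For each $j\ge0$, choose circles in $N_0$ representing $y_0$ and $y_1$, all disjoint from each other and from the belt circles of the $2$-handles. Attach $Y_j\times[-1,1]$ to $X$ by gluing neighborhoods of $y\times\{-1\}$ and $y\times\{1\}$ to neighborhoods of these two circles. Choose the framings so that the result $X^+$ is spin. It is a cobordism from $M(J)$ to a connected $3$-manifold $N$.

The manifold $N$ is obtained from $N_0$ by surgery on copies of our links and their mirror images, placed in the solid tori around the circles. Hence there is an orthogonal splitting
$$
A=H_1(N;\Lambda)=H_1(N_0;\Lambda)\oplus A_0\oplus A_1,\qquad A_i=\coker\theta(w^{n_i}),
$$
and $qA$ is $S$-torsion. Orient the $Y_j$ so that the union of $V_J$, $X$ and the traces of these surgeries has the left side of \eqref{eq:witt} as its $\Q(w)$-intersection form. By (W2), the rational Blanchfield form of $N$ is Witt trivial.

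Let $X^\cut$ be $X^+$ cut along all the $Y_j\times\{0\}$. This is a $\Q(w)$-acyclic spin cobordism over $\langle w\rangle$ from $M(J)\sqcup\bigsqcup_j(Y_j\sqcup-Y_j)$ to $N$. The map $\pi_1(N)\to\pi_1(X^\cut)$ is onto. Its kernel is normally generated by the belt circles and by the meridians of the circles representing $y_0$ and $y_1$. These meridians vanish in $A$, since they are null-homotopic in $N_0$ and link no lift of a surgery curve.

\subsection{Choosing a Lagrangian.}

Put $I=\coker\theta(1)=\bigoplus_j\Z/q_j$. Then $A/(w-1)A=I\oplus I$, with one summand from each $A_i$. For each prime $p$ dividing $q$, the linking form on the $p$-part of $I$ is a hyperbolic symmetric form over $\mathbb F_p$, because $q_{2i}=-q_{2i-1}$. So we can write $I=I^+\oplus I^-$ with both summands isotropic.

\begin{lemma}\label{lem:lagrangian}
There is a submodule $P=P^\perp$ of $A$ which contains the belt circles, and whose image in $I\oplus I$ is $I^+\oplus I^-$.
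\end{lemma}
\begin{proof}
The belt circles bound disjoint disks in the $\Q(w)$-acyclic manifold $X$, so they span an isotropic submodule of $A\otimes\Q$. Enlarge it to a maximal isotropic submodule $P_\Q$. The form is Witt trivial and $\Q[w^{\pm1}]$ is a principal ideal domain, so $P_\Q=P_\Q^\perp$.

The module $A\otimes\OO$ is a sum of modules $A(p)$, one for each prime $p$ dividing $q$. Each is free over the discrete valuation ring $\OO/p=\mathbb F_p[w]_{(w-1)}$ and carries a nonsingular hermitian form. Over $\mathbb F_p(w)$ this form represents $\pm\bdry_p(\kappa_{n_0}\theta-\kappa_{n_1}\theta)$, which is zero by \eqref{eq:witt} and (W1). So $A(p)$ has a Lagrangian summand.

Modulo $w-1$ this summand becomes a Lagrangian of a symmetric form over $\mathbb F_p$. The $p$-part of $I^+\oplus I^-$ is another. Since $p$ is odd, a product of reflections carries the first to the second. The reflection in a vector lifts to $A(p)$, as the reflection in any lift of that vector. We obtain a Lagrangian $P(p)\subseteq A(p)$ with the required reduction.

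Let $P$ consist of the elements of $A$ which map into both $P_\Q$ and $\bigoplus P(p)$. Since $q$ kills $A\otimes\OO$ and an element of $S$ kills $A\otimes\Q$, we have $P\otimes\Q=P_\Q$ and $P\otimes\OO=\bigoplus P(p)$. This gives $P^\perp\subseteq P$ and the statement about $I\oplus I$. The identity $\Q[w^{\pm1}]\cap\OO=\Lambda$ gives $P\subseteq P^\perp$. The belt circles are $S$-torsion and lie in $P_\Q$, so they lie in $P$.
\end{proof}

Choose a loop in $N_0$, away from the solid tori, representing $w$. Define $\V$, $\Gamma$ and $\phi\colon\pi_1(N)\to\Gamma$ as in Section~\ref{sect:filling}.

\begin{lemma}\label{lem:hypotheses}
The pair $(N,P)$ satisfies the hypotheses of Proposition~\ref{prop:filling}.
\end{lemma}
\begin{proof}
Since $P$ contains the belt circles, $\phi$ extends over $X^\cut$. So it is enough to check both hypotheses on $M(J)$ and on each copy of each $Y_j$.

The maps from these manifolds to $\Z$ are divisible by the even number $e$. The group $\Omega_3^\Spin(\Z)=\Z/2$ is detected by the spin bordism class of a dual surface, and here that surface can be taken to consist of an even number of parallel copies. This proves the first hypothesis.

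By Lemma~\ref{lem:Q} and the Wang sequence, $H_3(Q^k\rtimes\Z)$ injects into $\bigwedge^2Q^k$. So $\nu$ acts trivially on it. Because $H_1(N_0;\Lambda)$ is $S$-torsion, $\pi_1(X)$ maps into $Q^k\rtimes\Z$. This takes care of $M(J)$. It also takes care of the copies of $Y_0$, whose Alexander module is $S$-torsion and whose loop $y$ lies in $X$.

Now consider a copy of $Y_j$ with $j\ge1$, and write $\psi$ for its homomorphism to $\Gamma$. We have $\psi(y)=(\delta,n)$ with $\delta\in Q^k$ and $n\in\{n_0,n_1\}$. Conjugation by $v\in Q^k$ changes $\delta$ by $(1-w^n)v$ and does not change $\psi_*[Y_j]$. By Lemma~\ref{lem:Q}(2), we may assume that $\delta=q^2\delta'$ with $\delta'\in Q^k$.

Let $\psi_0$ agree with $\psi$ on the Alexander module and send $y$ to $(0,n)$. By \eqref{eq:involution}, $\nu$ fixes $(\psi_0)_*[Y_j]$. To compare the two maps, model $B\V$ as a topological abelian group and $B\Gamma$ as its mapping torus. Let $\Sigma\subseteq Y_j$ be a connected surface dual to $y$. Then $\psi$ is obtained from $\psi_0$ by adding the loop $\delta$ across a collar of $\Sigma$. The difference of the two fundamental classes is therefore the class of $\Sigma\times S^1\to B\V$. This is a sum of terms
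$$
a\wedge b\wedge\delta=qa\wedge qb\wedge\delta'=0.
$$
So $\nu$ fixes $\psi_*[Y_j]$ as well.
\end{proof}

\subsection{Assembling the solution.}

\begin{theorem}\label{thm:suf}
Let $J$ be a derivative of $K$ satisfying \eqref{star}. Suppose either that $J$ is generic, or that $c$ divides a power of $m(m+1)$ and $T$ is the class of a knot. Then $K$ has a $2$-solution in whose Alexander module $J$ vanishes.
\end{theorem}
\begin{proof}
Condition \eqref{eq:good} can be arranged by Lemma~\ref{lem:horizontal} in the first case, and holds by (W1) in the second. So Lemma~\ref{lem:normal} and the constructions of this section apply. Let $U$ and $H\subseteq H_2(U;\Lambda)$ be given by Proposition~\ref{prop:filling}. Form the spin manifolds
$$
W'=E\cup_{M(J)}X^+\cup_NU,\qquad W^\cut=X^\cut\cup_NU.
$$
Then $\bdry W'=M(K)$.

Enlarge $Z$ to a $2$-complex $Z^+$ by adding, for each $j\ge0$, a $1$-cell $t_j$ and a $2$-cell along $t_jy_0t_j^{-1}y_1^{-1}$. Outside $Z_0$, the complex $Z^+$ has equally many $1$-cells and $2$-cells, say $n$ of each. It maps to $X^+$, with $t_j$ running across $Y_j\times[-1,1]$ and the corresponding $2$-cell running over the annulus $y\times[-1,1]$. By \eqref{eq:shift}, $\rho$ extends to $Z^+\to E$ with $\rho(t_j)=t$. The two maps agree on $Z_0$.

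The homomorphisms $\pi_1(E)\to G$ and $\pi_1(W^\cut)\to\langle w\rangle\le G$ extend to $\pi_1(W')\to G$, with $t_j\mapsto t$. For each of the $n$ one-cells $g$, the loop $g\rho(g)^{-1}$ is trivial in $G$. Do spin surgery on these $n$ loops and call the result $W$. Then $\chi(W)=\chi(U)+2n$. We show that $W$, after a stabilization, is a $2$-solution.

\emph{The Alexander module.} The group $\pi_1(W)$ is generated by $\pi_1(E)$ and $\pi_1(W^\cut)$. By Proposition~\ref{prop:filling}(1), the map $H_1(N)\to H_1(U)$ is onto and kills the image of $P$. So $H_1(W^\cut)$ is generated by $H_1(X)$ and two images $i_0(I)$ and $i_1(I)$, and Lemma~\ref{lem:lagrangian} gives
$$
i_0(I^+)=0,\qquad i_1(I^-)=0.
$$
In $H_1(W;\Z[t^{\pm1}])$, the products $Y_j\times[-1,1]$ give $t\,i_0(u)=i_1(u)$ for all $u\in I$. Hence $i_0$ and $i_1$ both vanish there. The surgeries identify the classes from $X$ with classes from $E$. Thus $H_1(W;\Z[t^{\pm1}])$ is a quotient of $B$, and the map to $G$ shows that it equals $B$.

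It follows that $J$ vanishes in this module and that $\pi_1(W)/\pi_1(W)^{(2)}=G$. It also follows that $H_1(M(K))\to H_1(W)$ is an isomorphism. By duality, $H_2(W)$ is free of rank $\chi(W)$.

\emph{The intersection form.} In $W$ the two maps from $Z^+$ are homotopic on the $1$-skeleton, relative to $Z_0$. So each of the $n$ two-cells outside $Z_0$ gives a sphere, formed from its images in $X^+$ and in $E$. These spheres $\sigma_1,\dots,\sigma_n$ miss $U$.

We construct dual classes $\tau_1,\dots,\tau_n\in H_2(W^\cut;\Lambda)$. For a $2$-handle of $X$, take its cocore and cap it off in $U$. This is possible because the belt circle lies in $P$. For the cell belonging to $Y_j$, take a closed surface dual to $y$ in a level of $Y_j\times[-1,1]$. Subtract elements of $H$ to make each $\tau_i$ orthogonal to $H$. Since $X^\cut$ and $N$ are $\Q(w)$-acyclic, $H$ spans $H_2(W^\cut;\Q(w))$. So the $\tau_i$ are torsion, and all intersection numbers among them vanish.

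By general position these cycles miss the surgery circles. They give classes in $H_2(W;\Z G)$ with the same intersection numbers. A sphere belonging to a $2$-handle of $X$ meets its own $\tau_i$ once and misses the others. A sphere belonging to $Y_j$ meets its own $\tau_i$ once and misses those belonging to the other $Y_{j'}$. Hence the matrix $(\sigma_i\cdot\tau_j)$ is triangular with units on the diagonal. The form is even, because $W$ is spin and $G$ is torsion-free. So the $\sigma_i$ and $\tau_i$ span a hyperbolic form of rank $2n$ over $\Z G$, orthogonal to $H$.

Together with $H$ they span a nonsingular form of rank $\chi(W)$. Its image in $H_2(W)$ is a unimodular sublattice of full rank, and so is all of $H_2(W)$. In particular $W$ and $H\otimes_\Lambda\Z$ have the same signature. Both spin structures on $M(K)$ extend over $W$, so the union of $W$ with the trace of the $0$-surgery is spin. By Rochlin's theorem the signature is divisible by $16$. Add copies of $\pm K3$ to $U$ to make it zero.

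An even nonsingular form over $\Lambda$ of signature zero is stably hyperbolic, since the signature induces an isomorphism $L_4(\Z[\Z])\cong8\Z$ \cite{Ran73}. So after adding copies of $S^2\times S^2$ to $U$, the form on $H$ is hyperbolic. Now $H_2(W)$ has a basis which lifts to a standard hyperbolic family in $H_2(W;\Z G)$. Lemma~\ref{lem:surfaces} represents it by surfaces whose fundamental groups map into $\ker(\pi_1(W)\to G)=\pi_1(W)^{(2)}$. Thus $W$ is a $2$-solution.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be an algebraically slice knot with a genus one Seifert surface on which both derivatives are generic. The following are equivalent.
\begin{enumerate}
\item $K$ is $1.5$-solvable.
\item $K$ is $2$-solvable.
\item One of the two derivatives satisfies \eqref{star}.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:nec} shows that (1) implies (3), and Theorem~\ref{thm:suf} shows that (3) implies (2). Every $2$-solution is a $1.5$-solution, so (2) implies (1).
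\end{proof}

\end{document}
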